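\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Free surface flows with constant vorticity]{Classification of three-dimensional free surface flows with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

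\begin{document}

\begin{abstract}
We classify the three-dimensional free surface flows of an ideal fluid that have nonzero constant vorticity and no surface tension. In a layer above a flat bed, bounded flows of this kind are known to be two dimensional. Here the flow may be unsteady, and nothing is assumed about the bed, the far field, or the shape of the surface. We prove that the flow is two dimensional, or has an affine velocity field, or is a line vortex superposed on a rigid rotation. In particular, waves of bounded elevation are two dimensional over any bed and in deep water. We also allow the vorticity vector to change with time, provided that an open set of vortex lines has both ends on the free surface. It follows that a liquid drop with nonzero spatially constant vorticity is one of the classical affinely moving ellipsoids, unless its pressure vanishes identically.
\end{abstract}

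\maketitle

\section{Introduction}

Constant vorticity is the simplest model of a rotational flow. It describes linearly sheared currents beneath water waves, the core of a drain vortex, and the interior of a spinning liquid mass. In two dimensions it is preserved by the Euler equations and puts no restriction on the free surface. In three dimensions vortex lines are stretched and tilted, and asking that the vorticity remain constant makes the problem overdetermined.

For water waves, the consequences have been studied in a layer lying between a flat bed and a graph. Constantin and Kartashova \cite{CK}, Constantin \cite{C}, and Stuhlmeier \cite{St} showed that the flow beneath a wave train or a solitary wave must be two dimensional. Wahl\'en \cite{W} proved this for general traveling waves, and Martin \cite{M} for time-dependent flows. The geometry is essential to these arguments. The boundary condition on the bed and the boundedness of the velocity are used to show that the vorticity is horizontal, and only then is the free surface examined. Without such hypotheses the conclusion is false, as the surface of the water in a rotating bucket shows.

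A second, much older, line of work concerns bounded masses of liquid. Dirichlet \cite{D} discovered that a self-gravitating ellipsoid can move with a velocity that is linear in the position, and hence with spatially constant vorticity. The corresponding solutions without self-gravitation were studied by Ovsyannikov \cite{O} and Lavrent'eva \cite{L}, and more recently by Sideris \cite{Si} and by Huang and Karakhanyan \cite{HK}. In all of these works the form of the velocity is postulated. Converse statements are available in two neighboring problems. Sudakov \cite{Su} considers the shapes of rigid cavities that admit uniform vortex motions. Baldi, La Manna, and La Scala \cite{BLL1} prove that a strictly convex capillary drop with constant vorticity has a plane of symmetry, and that it is axisymmetric if it is steady and the vorticity is small enough; see also \cite{BLL2}. We know of no result that determines the constant vorticity motions of a drop without surface tension, or of a fluid region of general shape.

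The purpose of this paper is to give such a classification. It turns out that an arbitrarily small piece of free surface that is transverse to the vorticity already confines the flow to a short list.

\subsection{Formulation}
Let $I$ be an open interval of times containing $0$. For $t\in I$, the fluid occupies a connected open set $\Omega_t\subset\R^3$, and a nonempty part $S_t\subset\partial\Omega_t$ of its boundary is free. The density is normalized to $1$, and $\bg\in\R^3$ is the constant gravitational acceleration, which may be zero. The velocity $\bu$ and pressure $p$ satisfy
\begin{subequations}\label{problem}
\begin{align}
 \partial_t\bu+(\bu\cdot\nabla)\bu&=-\nabla p+\bg &&\text{in }\Omega_t,\label{momentum}\\
 \nabla\cdot\bu&=0 &&\text{in }\Omega_t,\label{incompressible}\\
 p&=0 &&\text{on }S_t.\label{dynamic}
\end{align}
The kinematic condition is stated in terms of the particle trajectories
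\begin{equation}\label{kinematic}
 \partial_t\bX(t,\ba)=\bu(t,\bX(t,\ba)),\qquad \bX(0,\ba)=\ba .
\end{equation}
\end{subequations}
We require that $\bX(t,\cdot)$ be a diffeomorphism of $\Omega_0$ onto $\Omega_t$ that extends to a homeomorphism of $\Omega_0\cup S_0$ onto $\Omega_t\cup S_t$. The functions $\bu$ and $p$ are smooth in the open set $\{(t,\bx):\bx\in\Omega_t\}$, and $p(t,\cdot)$ is continuous up to $S_t$.

No condition is imposed on $\partial\Omega_t\setminus S_t$ or at infinity. Thus $\Omega_t$ may be an ocean, a jet, a drop, or merely a material neighborhood of one point of a free surface. We call the free surface \emph{regular} if, for every $t$, it is a $C^1$ surface near which $\Omega_t$ lies on one side, and $p(t,\cdot)$ is $C^1$ up to it.

Throughout, the vorticity is independent of position:
\begin{equation}\label{uniform}
 \nabla\times\bu=\bom(t)\neq 0\qquad\text{in }\Omega_t .
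\end{equation}
We say that it is \emph{uniform} when \eqref{uniform} holds, and \emph{constant} when it is also independent of $t$. Dots denote derivatives in $t$, we write $D_t:=\partial_t+\bu\cdot\nabla$, and $\nabla\bu$ is the matrix with entries $\partial_ju_i$. Taking the curl of \eqref{momentum} gives $\dot\bom=(\nabla\bu)\bom$. The antisymmetric part of $\nabla\bu$ annihilates $\bom$, so in fact
\begin{equation}\label{stretch}
 (\nabla\bu)\bom=(\nabla\bu)^{T}\bom=\dot\bom\qquad\text{in }\Omega_t .
\end{equation}

\subsection{Main results}
Besides the two-dimensional flows, there are two evident families of solutions. The first consists of flows whose velocity is an affine function of $\bx$. The second is the free surface vortex
\begin{equation}\label{vortex}
 \bu=\Big(\frac Z2+\frac{\gamma}{r^2}\Big)(-x_2,x_1,0),\qquad
 p=P_0(r)-\kappa x_3,\qquad
 P_0(r):=\frac{Z^2r^2}{8}+Z\gamma\log r-\frac{\gamma^2}{2r^2},
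\end{equation}
where $r^2=x_1^2+x_2^2$, and $Z>0$, $\gamma\ne0$, $\kappa\neq0$ are constants. This is a steady solution with $\bom=(0,0,Z)$ and $\bg=(0,0,-\kappa)$. Viewed from a uniformly accelerated frame, it gives a solution for any $\bg$. Our first theorem says that there is nothing else.

\begin{theorem}[Classification]\label{thm constant}
Consider a solution of \eqref{problem} with a regular free surface and nonzero constant vorticity $\bom$. Then one of the following holds on the whole interval $I$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{alt 2d} The flow is two dimensional: $\bom$ is everywhere tangent to $S_t$, we have $(\bom\cdot\nabla)\bu=0$ and $\bom\cdot\nabla p=0$, and $\bu\cdot\bom$ depends only on $t$.
\item\label{alt affine} The velocity is affine in $\bx$. Moreover, either $S_t$ is contained in a quadric for every $t$, or $p\equiv0$.
\item\label{alt vortex} In suitable uniformly accelerated Cartesian coordinates, the flow is the vortex \eqref{vortex}.
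\end{enumerate}
\end{theorem}

Here a quadric is the zero set of a nonzero polynomial of degree at most two. When $p\equiv0$, each particle is in free fall, and the shape of the fluid is arbitrary.

For ocean waves, the theorem removes both the flat bed and the bound on the velocity from the gravity wave results of \cite{W,M}. The bed can have any shape, can move, or can be absent.

\begin{corollary}[Water waves]\label{cor waves}
In the setting of Theorem~\ref{thm constant}, suppose that $p\not\equiv0$ and that, for each $t$, the free surface is the graph $z=\eta(t,x,y)$ of a bounded function on $\R^2$. Then either $\bom$ is horizontal and the flow is two dimensional, or the surface is flat and the velocity is affine at all times.
\end{corollary}

The second possibility does occur: the shear flow $\bu=(y,0,0)$ with hydrostatic pressure has a flat surface and vertical vorticity.

For a drop it is not natural to hold $\bom$ fixed in time, since in the classical solutions it is stretched and tilted. Our second theorem allows it to vary. A \emph{vortex chord} at time $t$ is a bounded open segment in $\Omega_t$, parallel to $\bom(t)$, whose two endpoints lie on $S_t$.

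\begin{theorem}[Rigidity of drops]\label{thm drop}
Consider a solution of \eqref{problem} with nonzero uniform vorticity. Suppose that, at some time, every point of a nonempty open subset of the fluid lies on a vortex chord. Then alternative \ref{alt affine} of Theorem~\ref{thm constant} holds.

In particular, if $\Omega_t$ is bounded and $S_t=\partial\Omega_t$, then one of the following is true.
\begin{enumerate}[label=\rm(\alph*)]
\item The drop is an ellipsoid in affine motion. Its particles can be labeled by the points $\by$ of the unit ball so that
\begin{equation}\label{ellipsoid}
 \bx=\boldsymbol c(t)+A(t)\by,\qquad p=\tfrac12\lambda(t)(1-|\by|^2),\qquad
 \ddot A=\lambda A^{-T},\qquad \ddot{\boldsymbol c}=\bg ,
\end{equation}
with $\det A$ constant.
\item The pressure vanishes identically, and $\bX(t,\ba)=\ba+t(\boldsymbol v+B\ba)+\frac12t^2\bg$ for a vector $\boldsymbol v$ and a nilpotent matrix $B\neq0$.
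\end{enumerate}
\end{theorem}

Conversely, the motions in (a) and (b) solve \eqref{problem} and have uniform vorticity. Those in (a) are the solutions of \cite{O,L,Si}, and in (b) the initial domain can be chosen freely. Theorem~\ref{thm drop} assumes no convexity, symmetry, smallness, or boundary regularity, and it places no restriction on the topology of the drop or on the sign of the pressure.

We now outline the proofs. Vortex lines are straight and move with the fluid, and the pressure is a polynomial of degree at most two along each of them. The dynamic condition \eqref{dynamic} therefore determines $p$ on an open set. This use of the vortex lines, together with real analyticity, is due to Wahl\'en \cite{W}. In his setting it forces the pressure to be constant. In the two-layer problem treated by Chen, Fan, Walsh, and Wheeler \cite{CFWW} it does not, and the resulting identity has to be combined with the kinematic condition. The same is true here. We find that the pressure is conserved by the particles, up to a factor that depends only on time.

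If the velocity is not affine, the problem then reduces to a planar one for a holomorphic function $\varphi$. Conservation of the pressure becomes a linear relation among finitely many products of holomorphic and antiholomorphic functions. Separating the variables in such relations is a standard device, applied to planar Euler flows by Aleman and Constantin \cite{AC}. In our case it shows that $\varphi$ solves a Riccati equation, and so extends meromorphically to the whole plane. The poles of the extension lie outside the fluid, but their residues obey two different evolution laws. These laws are compatible only when the time-dependent factor is trivial, and both theorems follow from this.

\section{Dimension reduction for the flow}\label{sec reduction}

The change of variables $\bx\mapsto\bx-\frac12t^2\bg$, $\bu\mapsto\bu-t\bg$ removes gravity from \eqref{problem} and leaves $p$ and $\bom$ unchanged. We therefore take $\bg=0$ in this section and in the proofs of the two theorems.

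By \eqref{incompressible} and \eqref{uniform}, $\bu$ is harmonic. Let $\Sigma$ be the symmetric part of $\nabla\bu$. The divergence of \eqref{momentum} is
\begin{equation}\label{poisson}
 -\Delta p=\tr\big((\nabla\bu)^2\big)=|\Sigma|^2-\tfrac12|\bom|^2 .
\end{equation}
Hence $\bu(t,\cdot)$ and $p(t,\cdot)$ are real analytic in $\Omega_t$. In particular, if $\bu(t,\cdot)$ is affine on an open subset of $\Omega_t$, then it is affine on all of $\Omega_t$.

Both $\bom(t)$ and $\nabla\bX(t,\ba)\bom(0)$ solve the linear equation $\dot{\boldsymbol v}=\nabla\bu(t,\bX(t,\ba))\boldsymbol v$, and they agree at $t=0$. This gives Cauchy's formula $\nabla\bX\,\bom(0)=\bom(t)$. Integrating it along a vortex line, we obtain
\begin{equation}\label{lines}
 \bX(t,\ba+s\bom(0))=\bX(t,\ba)+s\bom(t)
\end{equation}
whenever the segment from $\ba$ to $\ba+s\bom(0)$ lies in $\Omega_0$. By continuity, the last point of the segment may also lie on $S_0$. Differentiating Cauchy's formula twice in time and using $\partial_t^2\bX=-\nabla p(t,\bX)$, we find that
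\begin{equation}\label{hessian}
 (\nabla^2p)\,\bom=-\ddot\bom\qquad\text{in }\Omega_t .
\end{equation}

After a shift of time, the two theorems will lead to the following hypotheses.
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} The vorticity is constant, the free surface is regular, and $\bom$ is transverse to $S_0$ at some point. Here we set $N(t):=\bom\cdot\nabla p$, which is independent of $\bx$ by \eqref{hessian}.
\item\label{H2} Every point of a nonempty open set $\mathcal N\subset\Omega_0$ lies on a vortex chord at time $0$. Here we set $N(t):=\bom\cdot\ddot\bom$.
\end{enumerate}

\begin{lemma}\label{lem transport}
Under \ref{H1} or \ref{H2}, there are a nonempty open set $\mathcal N\subset\Omega_0$ and a function $\pi$ on $\mathcal N$ such that
\begin{equation}\label{transport}
 p(t,\bX(t,\ba))=N(t)\,\pi(\ba)\qquad\text{for all }t\in I,\ \ba\in\mathcal N .
\end{equation}
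Under \ref{H2}, $\mathcal N$ is the set given there, $\pi>0$, and there is a function $\pi_1$ on $\mathcal N$ with
\begin{equation}\label{transport 2}
 \bom(t)\cdot\nabla p(t,\bX(t,\ba))=N(t)\,\pi_1(\ba).
\end{equation}
\end{lemma}

\begin{proof}
Assume \ref{H1}. By transversality, there is a nonempty open set $\mathcal N$ of points $\ba$ that are joined to a point $\ba+s(\ba)\bom\in S_0$ by a segment in $\Omega_0$. By \eqref{lines}, the points $\bX(t,\ba)$ and $\bX(t,\ba)+s(\ba)\bom\in S_t$ are joined by a segment in $\Omega_t$. Integrating $\bom\cdot\nabla p=N$ along it and using \eqref{dynamic} gives \eqref{transport} with $\pi=-s$.

Assume \ref{H2}, and let the chord through $\ba\in\mathcal N$ be $\{\ba+s\bom(0):-s_-<s<s_+\}$, where $s_\pm=s_\pm(\ba)>0$. The function $s\mapsto p(t,\bX(t,\ba)+s\bom(t))$ vanishes at $s=\pm s_\pm$ by \eqref{lines} and \eqref{dynamic}. Its second derivative is $-N(t)$ by \eqref{hessian}. It therefore equals $\frac12N(t)(s_+-s)(s+s_-)$. Evaluating this expression and its derivative at $s=0$ gives \eqref{transport} and \eqref{transport 2}, with $\pi=\frac12s_+s_-$ and $\pi_1=\frac12(s_+-s_-)$.
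\end{proof}

Now define the open set
\[
 T:=\{t\in I:\ \bu(t,\cdot)\text{ is not affine}\}.
\]

\begin{lemma}\label{lem direction}
Assume \ref{H1} or \ref{H2}. Then $N\neq0$ on $T$, and the direction of $\bom$ is constant on each component of $T$.
\end{lemma}

\begin{proof}
Suppose that $N(t)=0$. By \eqref{transport}, $p(t,\cdot)$ vanishes on an open set, and by \eqref{poisson}, $|\Sigma|^2$ is constant there. The entries of $\Sigma$ are harmonic, so $0=\Delta|\Sigma|^2=2|\nabla\Sigma|^2$. Thus $\nabla\bu$ is constant and $t\notin T$.

The second claim needs proof only under \ref{H2}. For $t\in T$, set $\bn:=\ddot\bom/N$, so that $\bn\cdot\bom=1$. The function $\bom\cdot\nabla p/N$ has gradient $-\bn$ by \eqref{hessian}, and its material derivative vanishes on $\bX(t,\mathcal N)$ by \eqref{transport 2}. Taking the gradient of the latter statement gives
\begin{equation}\label{normal}
 (\nabla\bu)^T\bn=-\dot\bn\qquad\text{on }\bX(t,\mathcal N).
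\end{equation}
Locally $\bu=\frac12\bom\times\bx+\nabla\Phi$ with $\Phi$ harmonic, so $\nabla^2\bu=\nabla^3\Phi$ is a symmetric trace-free tensor. By \eqref{stretch} and \eqref{normal}, its contractions with $\bom$ and with $\bn$ vanish. If these two vectors were independent, the tensor would be a multiple of $\boldsymbol m\otimes\boldsymbol m\otimes\boldsymbol m$ with $\boldsymbol m=\bom\times\bn$. Being trace free, it would then vanish, which is impossible for $t\in T$.

Hence $\bn=\bom/|\bom|^2$ on $T$. Inserting this into \eqref{normal} and using \eqref{stretch}, we get
\[
 \frac{\dot\bom}{|\bom|^2}=-\frac{\dot\bom}{|\bom|^2}+\frac{2(\bom\cdot\dot\bom)}{|\bom|^4}\,\bom ,
\]
so $\dot\bom$ is parallel to $\bom$.
\end{proof}

We can now derive the planar problem. Fix $t_0\in T$ and a point of $\bX(t_0,\mathcal N)$, and work in a small space-time neighborhood of this point. Choose the axes so that $\bom=(0,0,Z(t))$ with $Z>0$. By \eqref{stretch},
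\[
 \bu=\Big(U_1,\,U_2,\,\frac{\dot Z}{Z}x_3+b(t)\Big),\qquad U_j=U_j(t,x_1,x_2),
\]
where the planar field $(U_1,U_2)$ has divergence $-\dot Z/Z$ and curl $Z$. The third component of \eqref{momentum} gives
\begin{equation}\label{pressure split}
 p=P(t,x_1,x_2)-\frac{\ddot Z}{2Z}x_3^2-\Big(\dot b+\frac{\dot Z}{Z}b\Big)x_3 ,
\end{equation}
and the first two read $D_tU_j=-\partial_jP$. By \eqref{transport}, $D_tp=(\dot N/N)p$. The last two terms in \eqref{pressure split} and their material derivatives depend only on $(t,x_3)$. Fixing $x_3$, we conclude that
\begin{equation}\label{P transport}
 D_tP-\frac{\dot N}{N}P\quad\text{depends only on }t .
\end{equation}

Put $\zeta:=x_1+ix_2$, $U:=U_1+iU_2$, and $\Lambda:=\frac12(-\dot Z/Z+iZ)$. Then $\partial_\zeta U=\Lambda$. Choose a complex solution $\sigma(t)$ of $\dot\sigma=\Lambda\sigma$ with $|\sigma|^2=1/Z$, and introduce
\begin{equation}\label{variables}
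 w:=\frac\zeta\sigma,\qquad \tau:=\int_{t_0}^tZ(t')\,dt',\qquad
 \varphi:=\sigma\,\overline{(U-\Lambda\zeta)},\qquad \Pi:=-\frac{2P}{Z}.
\end{equation}
The function $\varphi$ is holomorphic in $w$, and it is not affine because $t\in T$. Along a particle path we have $dw/d\tau=\overline\varphi$ and
\[
 \ddot\zeta=\sigma\big(\ddot w+2\Lambda\dot w+(\dot\Lambda+\Lambda^2)w\big)
 =\sigma Z^2\Big(\frac{d^2w}{d\tau^2}+i\frac{dw}{d\tau}+Kw\Big),
\]
where
\begin{equation}\label{K}
 K:=\frac{\dot\Lambda+\Lambda^2}{Z^2}=\frac{3\dot Z^2-2Z\ddot Z}{4Z^4}-\frac14
\end{equation}
is real. On the other hand, $\ddot\zeta=-2P_{\bar\zeta}=Z\,\Pi_{\bar w}/\overline\sigma$. The complex conjugate of this equation, together with \eqref{P transport}, becomes the system
\begin{subequations}\label{planar}
\begin{align}
 \Pi_w&=\varphi_\tau+\overline\varphi\,\varphi_w-i\varphi+K\overline w,\label{planar momentum}\\
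 \Pi_\tau+\overline\varphi\,\Pi_w+\varphi\,\Pi_{\bar w}&=\mu\Pi+\nu .\label{planar transport}
\end{align}
\end{subequations}
Here $\nu=\nu(\tau)$ is real, and
\begin{equation}\label{mu}
 \mu:=\partial_\tau\log|N/Z| .
\end{equation}
After shrinking the neighborhood, \eqref{planar} holds on the product of a disc and an interval.

\section{Rigidity of free surface flows}

The main step is the following result on the system \eqref{planar}. It is purely local and involves no boundary conditions.

\begin{lemma}\label{lem planar}
Let $\mathcal D\subset\C$ be a disc and $J$ an open interval, and let $K,\mu,\nu$ be smooth real functions on $J$. Let $\varphi$ and $\Pi$ be smooth solutions of \eqref{planar} on $\mathcal D\times J$, with $\Pi$ real. Suppose that, for every $\tau\in J$, the function $\varphi(\cdot,\tau)$ is holomorphic and not affine. Then $\mu\equiv0$ and $K$ is constant. If $K\neq0$, then
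\begin{equation}\label{pole}
 \varphi=\frac{\rho}{w-w_0(\tau)}+\overline{\partial_\tau w_0(\tau)}
\end{equation}
for a smooth function $w_0$ and a constant $\rho\in i\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{planar momentum}, the real function $\Pi-|\varphi|^2-K|w|^2$ has a holomorphic $w$-derivative. Hence
\[
 \Pi=|\varphi|^2+K|w|^2+2\re H,\qquad H_w=\varphi_\tau-i\varphi,
\]
with $H$ smooth and holomorphic in $w$. Substituting into \eqref{planar transport} gives
\begin{equation}\label{identity}
 2\re\big(\varphi_w\,\overline\varphi^{\,2}+G\,\overline\varphi+E\big)+k|w|^2=\nu ,
\end{equation}
where
\[
 G:=2\varphi_\tau-\tfrac12\mu\varphi,\qquad E:=H_\tau-\mu H+Kw\varphi,\qquad k:=K_\tau-\mu K .
\]
The functions $G$ and $E$ are holomorphic in $w$.

We first separate the variables, with $\tau$ fixed. If a finite sum $\sum f_j\overline{g_j}$ with holomorphic $f_j,g_j$ vanishes on $\mathcal D$, then $\sum f_j(w)\overline{g_j(w')}$ vanishes on $\mathcal D\times\mathcal D$. Consequently $\sum L(f_j)\overline{g_j}=0$ for every linear functional $L$ on the space of holomorphic functions. Let
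\[
 \mathcal V:=\operatorname{span}\{1,\varphi,\varphi^2\},
\]
which is three dimensional because $\varphi$ is not constant. For any $L$ that vanishes on $\mathcal V$, equation \eqref{identity} yields
\begin{equation}\label{separated}
 L(\varphi_w)\,\overline\varphi^{\,2}+L(G)\,\overline\varphi+L(E)+k\,L(w)\,\overline w=0 .
\end{equation}
If $w\in\mathcal V$, then $L(w)=0$. If $w\notin\mathcal V$, then choosing $L$ with $L(w)=1$ shows that $k=0$. In both cases the last term in \eqref{separated} vanishes for every such $L$, and so $\varphi_w$, $G$, and $E$ belong to $\mathcal V$. We write
\begin{equation}\label{riccati}
 \varphi_w=q_2\varphi^2+q_1\varphi+q_0,\qquad G=g_2\varphi^2+g_1\varphi+g_0,\qquad E=e_2\varphi^2+e_1\varphi+e_0 .
\end{equation}
The coefficients are smooth in $\tau$, as one sees by evaluating at three points where $\varphi$ takes distinct values.

In fact $w\notin\mathcal V$. Indeed, if $w=R(\varphi)$ for a polynomial $R$, then $R'(\varphi)(q_2\varphi^2+q_1\varphi+q_0)=1$. This forces $q_2=q_1=0$ and makes $\varphi$ affine. Thus $k=0$, that is,
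\begin{equation}\label{K equation}
 K_\tau=\mu K .
\end{equation}
The nine functions $\varphi^j\overline\varphi^{\,l}$ with $0\le j,l\le2$ are linearly independent. Comparing the coefficients of $|\varphi|^4$, $\varphi^2\overline\varphi$, and $|\varphi|^2$ in \eqref{identity}, we obtain
\begin{equation}\label{coefficients}
 q_2\in i\R,\qquad g_2=-\overline{q_1},\qquad g_1\in i\R .
\end{equation}

Next we show that $q_2\not\equiv0$ on $J$. Suppose otherwise, and compute $G_w$ in two ways. From \eqref{riccati},
\[
 G_w=(2g_2\varphi+g_1)(q_1\varphi+q_0),
\]
in which the coefficient of $\varphi^2$ is $-2|q_1|^2$. From the definition of $G$,
\[
 G_w=2\partial_\tau(q_1\varphi+q_0)-\tfrac12\mu(q_1\varphi+q_0)\in q_1G+\operatorname{span}\{1,\varphi\},
\]
in which the coefficient of $\varphi^2$ is $-|q_1|^2$. Hence $q_1=0$ and $\varphi$ is affine, a contradiction.

Let $J'$ be a component of $\{q_2\neq0\}$, and let $w_*$ be the center of $\mathcal D$. For $\tau\in J'$, the Riccati equation in \eqref{riccati} is solved by $\varphi=-y_w/(q_2y)$, where
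\begin{equation}\label{linear}
 y_{ww}-q_1y_w+q_0q_2y=0,\qquad y(w_*)=1,\qquad y_w(w_*)=-q_2\varphi(w_*,\tau).
\end{equation}
The function $y$ is entire in $w$ and smooth in $\tau$. This formula extends $\varphi$, $\varphi_\tau$, and $\varphi_{\tau\tau}$ to meromorphic functions on $\C$. Since $\varphi$ is not constant, $y$ is not a single exponential. It is therefore a sum of two distinct exponentials, or an exponential times a polynomial of degree one, and in either case it has a zero. Every zero is simple, and is a pole of $\varphi$ with residue
\[
 \rho(\tau):=-1/q_2(\tau)\in i\R\setminus\{0\}.
\]

Given a time in $J'$, take a small circle $\mathcal C$ about one of these poles. For nearby times, $\mathcal C$ still encloses exactly one pole and meets none. Writing $\langle f\rangle:=\frac1{2\pi i}\oint_{\mathcal C}f\,dw$, we have
\[
 \langle\varphi\rangle=\rho,\qquad\langle\varphi_\tau\rangle=\rho_\tau,\qquad
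 \langle\varphi_{\tau\tau}\rangle=\rho_{\tau\tau},\qquad\langle\varphi^2\rangle=-q_1\rho/q_2 ,
\]
where the last equality comes from $\langle\varphi_w\rangle=0$. The formula for $G$ in \eqref{riccati} persists by analytic continuation. Integrating it over $\mathcal C$ and dividing by $\rho$ gives
\[
 2\frac{\rho_\tau}{\rho}-\frac\mu2=\frac{|q_1|^2}{q_2}+g_1 .
\]
The left side is real, and by \eqref{coefficients} the right side is imaginary. Therefore
\begin{equation}\label{law 1}
 \rho_\tau=\tfrac14\mu\rho .
\end{equation}
Differentiating the formula for $E$ in \eqref{riccati} with respect to $w$ gives
\begin{equation}\label{E derivative}
 \varphi_{\tau\tau}-\mu\varphi_\tau-i(\varphi_\tau-\mu\varphi)+K(w\varphi)_w=(e_2\varphi^2+e_1\varphi)_w ,
\end{equation}
which also persists by analytic continuation. Integrating over $\mathcal C$, we find that
\[
 \rho_{\tau\tau}-\mu\rho_\tau-i(\rho_\tau-\mu\rho)=0 .
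\]
Dividing by $\rho$ and taking the imaginary part yields
\begin{equation}\label{law 2}
 \rho_\tau=\mu\rho .
\end{equation}
Together, \eqref{law 1} and \eqref{law 2} show that $\mu=0$ and that $\rho$ is constant on $J'$. In particular, $q_2$ is a nonzero constant on $J'$, and so $J'=J$ by continuity. By \eqref{K equation}, $K$ is constant.

Finally, let $K\neq0$. By \eqref{riccati}, $\varphi_w$ and $\varphi_\tau=G/2$ are polynomials in $\varphi$ with coefficients depending on $\tau$, and hence so is $\varphi_{\tau\tau}$. Then \eqref{E derivative} shows that $w\varphi_w$ is a polynomial in $\varphi$ as well. If $y$ were a sum of two distinct exponentials, then $\varphi$ would be periodic in $w$. Both $\varphi_w$ and $w\varphi_w$ would have the same period, which is impossible since $\varphi_w\not\equiv0$. So \eqref{linear} has the double characteristic root $q_1/2$, and
\[
 \varphi=\frac{\rho}{w-w_0(\tau)}-\frac{q_1}{2q_2},
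\]
where $w_0$ is smooth in $\tau$. Comparing the double poles in $2\varphi_\tau=g_2\varphi^2+g_1\varphi+g_0$ gives $2\rho\,\partial_\tau w_0=-\overline{q_1}\rho^2$. Since $q_2$ is imaginary, this says that $\partial_\tau w_0=-\overline{q_1}/(2\overline{q_2})$, which proves \eqref{pole}.
\end{proof}

Before turning to the theorems, we note that
\begin{equation}\label{T empty}
 T=\emptyset\quad\Longrightarrow\quad\text{alternative \ref{alt affine} holds}.
\end{equation}
Indeed, if $T=\emptyset$, then each map $\bX(t,\cdot)$ is affine, and by \eqref{momentum} each $p(t,\cdot)$ is a polynomial of degree at most two. If this polynomial is nonzero at one time, then $S_t$ lies in a quadric at that time. It then does so at all times, because the surfaces $S_t$ are affine images of one another.

\begin{proof}[Proof of Theorem~\ref{thm constant}]
By \eqref{stretch}, $(\bom\cdot\nabla)\bu=0$ and $\bu\cdot\bom$ depends only on $t$. By \eqref{hessian}, $\bom\cdot\nabla p$ depends only on $t$. If $\bom$ is tangent to $S_t$ at all points and all times, then \eqref{dynamic} shows that $\bom\cdot\nabla p=0$, and we are in case \ref{alt 2d}. Otherwise, we may assume \ref{H1}. In view of \eqref{T empty}, it remains to show that \ref{alt vortex} holds when $T\neq\emptyset$.

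Let $t_0\in T$, and make the reduction of Section~\ref{sec reduction}. As $Z$ is constant, \eqref{K} gives $K=-1/4$. By Lemma~\ref{lem planar} and \eqref{mu}, $N$ is a nonzero constant near $t_0$, and $\varphi$ has the form \eqref{pole}. Set $\zeta_0:=\sigma w_0$ and $r:=|\zeta-\zeta_0|$, and write $\overline\rho=i\gamma$. Undoing \eqref{variables}, we obtain
\[
 U=\dot\zeta_0+i\Big(\frac Z2+\frac\gamma{r^2}\Big)(\zeta-\zeta_0),\qquad \gamma\in\R\setminus\{0\}.
\]
The planar momentum equation now gives
\[
 P=P_0(r)-\re\big(\overline{\ddot\zeta_0}\,(\zeta-\zeta_0)\big)+C(t).
\]
Since $D_tr=0$, it follows that $D_tP$ is an affine function of $(x_1,x_2)$ plus the term
\[
 -\frac{\gamma}{r^2}\re\big(i\,\overline{\ddot\zeta_0}\,(\zeta-\zeta_0)\big).
\]
By \eqref{P transport}, $D_tP$ depends only on $t$, so we must have $\ddot\zeta_0=0$. Moreover, \eqref{pressure split} shows that $\kappa:=\dot b=-N/Z$ is a nonzero constant.

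The frame that translates with velocity $(\dot\zeta_0,b)\in\C\times\R$ therefore has constant acceleration. Place its origin on the line $r=0$. In this frame, the velocity is that of \eqref{vortex}, and the pressure is $P_0(r)-\kappa x_3+\tilde C(t)$. As $D_tp=0$, the function $\tilde C$ is constant, and it can be removed by a translation in $x_3$.

These formulas hold on an open subset of $\Omega_t$ for each $t$ near $t_0$. Removing a line from $\Omega_t$ leaves it connected, so they hold off the axis $r=0$ by analyticity. The axis does not meet $\Omega_t$, because $\bu$ is locally bounded there. Thus, near each time in $T$, the solution coincides with one member of an explicit family of solutions that are analytic in $(t,\bx)$. The member must be the same throughout a component of $T$. By continuity, the solution also agrees with it at any endpoint of the component that lies in $I$, and such an endpoint would belong to $T$. Hence $T=I$ and \ref{alt vortex} holds.
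\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor waves}]
In case \ref{alt 2d}, the graph contains complete lines parallel to $\bom$. Since $\eta$ is bounded, $\bom$ is horizontal.

In case \ref{alt affine}, the graph lies in a quadric. All but at most two vertical planes meet this quadric in a conic. A bounded continuous graph over $\R$ that lies in a conic is a horizontal line, and so $\eta(t,\cdot)$ is constant.

In case \ref{alt vortex}, the graph is a closed subset of $\R^3$ and a $C^1$ surface, and it is contained in the connected smooth surface $\kappa x_3=P_0(r)$. It therefore equals that surface. The latter contains arbitrarily large circles orthogonal to its axis and is unbounded along the axis, so it does not fit between two parallel planes. This case cannot occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm drop}]
We may assume \ref{H2}. Suppose that there is some $t_0\in T$, and make the reduction of Section~\ref{sec reduction}. Near $t_0$ we have $N=Z\ddot Z\neq0$, so \eqref{mu} reads $\mu=\partial_\tau\log|\ddot Z|$. By Lemma~\ref{lem planar}, $\ddot Z$ is a nonzero constant and $K$ is constant. Thus $Z$ is a polynomial in $t$ of degree exactly two, say with leading coefficient $\alpha$, and \eqref{K} becomes the polynomial identity
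\[
 3\dot Z^2-2Z\ddot Z=(4K+1)Z^4 .
\]
The left side has degree two, with leading coefficient $8\alpha^2\neq0$. The right side is zero or has degree eight. This contradiction shows that $T=\emptyset$, and the first assertion follows from \eqref{T empty}.

Now let $\Omega_t$ be bounded and $S_t=\partial\Omega_t$. Every point of $\Omega_0$ lies on a vortex chord, so we can take $\mathcal N=\Omega_0$. If $p\equiv0$, then $\partial_t^2\bX=0$, and the affine map $\bX$ has the form stated in (b) with $B=\nabla\bu(0,\cdot)$. Incompressibility gives $\det(\mathrm{Id}+tB)=1$ for $t\in I$, so $B$ is nilpotent. It is nonzero because $\bom\neq0$.

If $p\not\equiv0$, then $N(t)\neq0$ for some $t$ by \eqref{transport}. At that time, the quadratic polynomial $p/N$ is positive in $\Omega_t$ by Lemma~\ref{lem transport}, and it vanishes on $\partial\Omega_t$. It attains an interior maximum and so is concave. Its positivity set is therefore convex, and must coincide with $\Omega_t$. As this set is bounded, it is an ellipsoid.

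Since the flow maps are affine, we can label the particles by the unit ball so that $\bx=\boldsymbol c(t)+A(t)\by$, with $\det A$ constant. At each time, the pressure is a quadratic polynomial in $\by$ that vanishes on the unit sphere, and hence equals $\frac12\lambda(t)(1-|\by|^2)$. The momentum equation then becomes $\ddot{\boldsymbol c}+\ddot A\by=\lambda A^{-T}\by$. Restoring gravity, we arrive at \eqref{ellipsoid}.
\end{proof}

\section{Discussion}

We end with some remarks on the scope of the results and with two questions that they leave open.

\subsection*{The initial value problem}
One can prescribe initial data with nonzero uniform vorticity on a drop of any shape. Theorem~\ref{thm drop} shows that, unless the data are those of (a) or (b), the vorticity of a smooth solution cannot stay uniform on any time interval containing the initial time in its interior. If the vorticity is constant in time as well, then $N=\bom\cdot\ddot\bom=0$, and \eqref{transport} leaves only the pressure-free motions (b). For a capillary drop, an example of the loss of constant vorticity is given in \cite{BLL1}.

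\subsection*{Other forces}
Theorem~\ref{thm drop} does not survive the addition of a general quadratic potential. Let $V=\frac12(x_3^2+\beta r^2)$ with $\beta>Z^2/4$, and replace $\bg$ by $-\nabla V$. The velocity in \eqref{vortex} and the pressure $p=C+P_0(r)-V$ form a steady solution. For large $C$, the set $\{p>0\}$ is a bounded ring about the axis.

The theorem also fails with surface tension or self-gravitation, since there are then rigidly rotating figures of equilibrium that are not ellipsoids. It would be interesting to know whether a self-gravitating mass with nonzero uniform vorticity must be one of Dirichlet's ellipsoids when it is neither rigid nor axisymmetric. Our argument does not apply to this question. The gravitational potential is not a polynomial along the vortex lines, and so Lemma~\ref{lem transport} is lost.

\subsection*{Vortex lines with one free end}
The two theorems do not cover a vorticity that varies in time when the vortex lines cross the free surface only once. By \eqref{hessian}, the pressure is still a polynomial of degree at most two along each vortex line, but now only one of its roots is known to move with the fluid. In place of \eqref{identity}, one obtains a relation that is nonlinear in the products of holomorphic and antiholomorphic functions. We do not know whether it has solutions other than those found above.

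\end{document}
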